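\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}

\begin{document}

\title[Segre products of non-defective varieties]{Segre Products of Smooth Non-Defective Varieties of Large Codimension are not Defective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y_i\subset\PP^{N_i}$ be smooth, non-degenerate, non-defective varieties with $N_i+1\ge 20(\dim Y_i+1)^2$. We prove that every higher secant variety of their Segre product has the expected dimension. The exponent $2$ is optimal. We also prove that the Segre product of sufficiently many arbitrary irreducible subvarieties of $\PP^r$ of positive dimension is never defective.
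\end{abstract}

\maketitle

\section{Introduction}

Finding the dimensions of the higher secant varieties of a projective variety is a problem which goes back to Terracini \cite{Te} and his contemporaries (see \cite{Z} for the classical theory). For Veronese varieties it was solved by Alexander and Hirschowitz \cite{AH}. Since then most attention has gone to products, because the secant varieties of a Segre product govern the ranks of tensors and the dimensions of mixture models in statistics.

Products have been studied one family at a time, by induction on the factors \cite{AOP}, by the Horace method \cite{CGG2,ABGO}, by toric degenerations \cite{LP} and by collisions of fat points \cite{GO}. One question lies behind all of this work: {\it when is a product of non-defective varieties again non-defective?} Some hypothesis is needed, since $\PP^1$ and $(\PP^1)^3$ are non-defective while $(\PP^1)^4$ is defective.

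In this paper we show that, for smooth varieties, it is enough for each factor to have codimension quadratic in its dimension, and that no smaller order of growth will do. The factors need not be rational, toric or homogeneous.

Our strategy is the following. By Terracini's Lemma we must count the conditions which general double points impose on a tensor product $F\otimes G$ of linear systems, coming from varieties $Z$ and $Y$. The usual inductions run along hyperplane sections or linear spaces, about which we know nothing here. So we work near general points of $Z$. Letting groups of double points fall into fibres $\{z\}\times Y$, we cut pieces off $F$ without losing any conditions. We stop when the dimension of $F$ is comparable to that of $Z\times Y$, and degenerate what is left to the system of a rational normal scroll.

The problem then splits into one problem for each summand of the scroll. In general the lengths of the double points do not add up to the dimensions of the summands. We correct this by giving some pairs of points the same projection to $Y$: each pair moves one or two conditions from one summand to another.

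Several of these ingredients have a history. The splitting is in the style of Abo, Ottaviani and Peterson \cite{AOP}. Pairs of double points in special position were used to adjust a count by Catalisano, Geramita and Gimigliano \cite{CGG2}. Lemma \ref{horace} is a form of the differential Horace lemma \cite{AH,AH2}, and Lemma \ref{curve} is a variant of a theorem of Ballico \cite{Ba}. The longer numerical verifications are collected in the Appendix.

Let $X\subset\PP^N$ be irreducible and non-degenerate of dimension $n$, and let $\sigma_s(X)$ be the closure of the union of the spans of $s$ points of $X$. We call $X$ {\it non-defective} if
$$\dim\sigma_s(X)=\min\{N,\ s(n+1)-1\}\quad\hbox{for every } s .$$
The earlier results closest to ours are these.

\begin{itemize}
\item[$a)$] $(\PP^1)^k$ is non-defective for $k\ge5$ \cite{CGG2}. So is every Segre--Veronese variety with at least two factors and all degrees at least $3$ \cite{GO,ABGO}.
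\item[$b)$] If $Y\subset\PP^N$ is non-defective of dimension $m\ge3$ and $N+1>(m+1)^2$, then the product of $Y$ with a rational normal curve of degree at least $2$ is non-defective \cite{Ba}. An analogous result for products with Veronese surfaces is in \cite{BBM}.
\item[$c)$] For a rational homogeneous variety, $\sigma_s$ has the expected dimension outside an interval of length about $2n$ around $(N+1)/(n+1)$ \cite{BC}.
\end{itemize}

Our main result, Theorem \ref{main}, allows all the factors to be arbitrary smooth varieties:

\medskip\noindent
{\it Let $Y_i\subset\PP^{N_i}$, $1\le i\le k$, be smooth and non-defective, with $N_i+1\ge20(\dim Y_i+1)^2$. Then the Segre product $Y_1\times\cdots\times Y_k$ is non-defective.}

\medskip
The statement becomes false if $20(m+1)^2$ is replaced by any function which is $o(m^2)$, or if $20$ is replaced by a constant less than $1/2$ (Example \ref{sharp}).

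The proof tolerates a small defect in one factor. As a consequence, a product with many factors needs no hypothesis on the factors at all, and $\PP^1$ may be replaced in $a)$ by any variety once $k$ is large (Theorem \ref{powers}):

\medskip\noindent
{\it The Segre product of any $k\ge(r+1)^3+300(r+1)$ irreducible subvarieties of $\PP^r$ of positive dimension is non-defective in its span.}

\medskip
In particular, for each of these products $X\subset\PP^N$, a general point of $\PP^N$ lies in the span of $\lceil (N+1)/(n+1)\rceil$ points of $X$. We do not settle the conjectural classification of defective Segre varieties in \cite{AOP}: products of a few projective spaces lie outside our range.

\section{Preliminaries, Notation}

We work over $\CC$. Varieties are irreducible, of positive dimension, and are regarded as lying in their linear span.

A {\it linear system} is a finite-dimensional space $V$ of holomorphic functions on a connected open subset of $\CC^n$. A {\it simple point} imposes the vanishing of a function, and a {\it double point} imposes the vanishing of the function and its first derivatives. ``General'' means outside a proper analytic subset. A general simple point imposes one condition on any non-zero system.

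Let $h(V,s)$ be the dimension of the subspace of $V$ cut out by $s$ general double points. We call $V$ {\it non-defective} if
$$h(V,s)=\max\{0,\ \dim V-s(n+1)\}\quad\hbox{for every } s.$$
It suffices to prove the inequality $\le$ for the {\it critical} values of $s$, that is, those with $|s(n+1)-\dim V|\le n$.

The {\it system of a variety} is obtained by restricting the linear forms to a coordinate ball around a smooth point. If $F$ and $G$ are the systems of $Z$ and $Y$, then $F\otimes G$ is the system of the Segre product $Z\times Y$.

\begin{prop}[Terracini's Lemma, \cite{Te}]
If $V$ is the system of $X$, then $\dim\sigma_s(X)=\dim V-1-h(V,s)$.
\end{prop}

We use semicontinuity in two forms.

\begin{itemize}
\item[(S1)] Let the points depend on a parameter $\eps\to0$, and let them cut out $V_\eps\subset V$. If every limit of elements $f_\eps\in V_\eps$ lies in a subspace $W$, then $\dim V_\eps\le\dim W$ for small $\eps$. This follows from the compactness of Grassmannians.
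\item[(S2)] Suppose that, after changes of coordinates depending on $\eps$, bases of $V$ converge locally uniformly to a basis of a system $V^0$. Then $h(V,s)\le h(V^0,s)$. We say that $V$ {\it degenerates} to $V^0$.
\end{itemize}

\begin{defn}
Let $\eta\ge0$ be an integer. A system $G$ of dimension $w$ in $m$ variables is {\it $\eta$-good} if $a$ general double points impose independent conditions on $G$ whenever $a(m+1)\le w-\eta$.
\end{defn}

A non-defective system is $0$-good. An $\eta$-good system has the following properties.

\begin{itemize}
\item[(G1)] If $a(m+1)\le w-\eta$ and $a(m+1)+b\le w$, then $a$ general double points and $b$ general simple points impose independent conditions.
\item[(G2)] The subspace cut out by the points in (G1) is again $\eta$-good.
\item[(G3)] $h(G,s)=0$ for $s\ge w/(m+1)+m+\eta$.
\end{itemize}

For (G3), note that $\lfloor (w-\eta)/(m+1)\rfloor$ double points leave a space of dimension at most $m+\eta$.

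\medskip\noindent{\bf Notation:} Let $F$ be a system on a ball $U\subset\CC^d$ and let $\varphi(z)\in F^*$ be evaluation at $z$. Put
$$T_z=\langle\varphi(z),\pa_1\varphi(z),\dots,\pa_d\varphi(z)\rangle.$$
An {\it arc} is a polynomial map $\gamma:\CC\to\CC^d$ with $\gamma(0)\in U$, of degree at most some fixed large number. Given $\gamma$, let $c_j=(\varphi\circ\gamma)^{(j)}(0)$. Let $T^i$ be the span of the derivatives of order at most $i$, at $0$, of $\varphi\circ\gamma$ and of the $\pa_l\varphi\circ\gamma$. Put
$$B^i_L=B^i_L(\gamma)=T^i+\langle c_0,\dots,c_{L-1}\rangle\subset F^* .$$

Local coordinates $(x,\nu_1,\dots,\nu_{d-1})$ are {\it adapted} to $\gamma$ if $\gamma(x)=(x,0)$. In such coordinates $B^0_L$ ($L\ge2$) is spanned by the Taylor coefficients of
$$1,x,\dots,x^{L-1},\ \nu_1,\dots,\nu_{d-1},$$
and $B^1_L$ ($L\ge3$) is spanned by these together with those of $x\nu_1,\dots,x\nu_{d-1}$.

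\begin{defn}
$F$ is {\it tangentially regular} if $\dim B^1_4=2d+2$ for a general arc. In that case $\dim T^0=d+1$ and $c_2\notin T^0$.
\end{defn}

We shall need two known results.

\begin{thm}[Fulton--Hansen, \cite{FH}]\label{FH}
If $Z$ is smooth of dimension $d$ and $\dim\sigma_2(Z)=2d+1$, then the union of the tangent spaces of $Z$ has dimension $2d$.
\end{thm}

\begin{thm}[Blomenhofer--Casarotti, {\cite[Theorem 1.1]{BC}}]\label{BC}
Let $Y\subset\PP(W)$ have dimension $m$ and be invariant under a group for which $W$ is an irreducible module. Then the system of $Y$ is $(m+1)^2$-good.
\end{thm}

\section{Lemmata on arcs and on product systems}

The first three lemmata concern a single system $F$ in $d$ variables.

\begin{lem}\label{avoid}
Let $\Sigma\subset F^*$ have dimension $b$, and suppose that $a+b$ general double points impose independent conditions on $F$. Then $\Sigma\cap(T_{z_1}+\dots+T_{z_a})=0$ for general $z_1,\dots,z_a$.
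\end{lem}

\begin{proof}
Otherwise let $a_0\le a$ be the least number of general points for which the intersection is non-zero. Take general $z_1,\dots,z_{a_0+b}$. For $0\le i\le b$ choose a non-zero element of $\Sigma\cap(T_{z_{i+1}}+\dots+T_{z_{i+a_0}})$. By minimality its component in $T_{z_{i+a_0}}$ is non-zero. The sum of all the $T_{z_j}$ is direct, so we have found $b+1$ independent elements of $\Sigma$, a contradiction.
\end{proof}

\begin{lem}[Arc Lemma]\label{arc}
Let $i\in\{0,1\}$ and $L\ge2i+2$. For a general arc, either $B^i_L=F^*$ or $c_L\notin B^i_L$.
\end{lem}

\begin{proof}
Write $B=B^i_L$ and suppose $c_L\in B$ for general $\gamma$. Near a general arc we can write $c_L$ as a combination of the generators of $B$, with coefficients holomorphic in $\gamma$.

Differentiate this relation with respect to the coefficient of $x^a$ in the $l$-th coordinate of $\gamma$, where $i+1\le a\le L$. The generators of $T^i$ do not depend on this coefficient. The derivative of $c_j$ is $0$ for $j<a$, and is
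$$\frac{j!}{(j-a)!}\,(\pa_l\varphi\circ\gamma)^{(j-a)}(0)$$
for $j\ge a$. Hence $T^{L-a}\subset B+T^{L-a-1}$, where $T^{-1}=0$. Taking $a=L,L-1,\dots,i+1$ we get $T^{L-i-1}\subset B$, and so $T^{i+1}\subset B$.

Now move the base point along $\gamma$. The derivatives of the generators of $B$ lie in $T^{i+1}+\langle c_1,\dots,c_L\rangle\subset B$. So $B$ is constant along $\gamma$ and contains $\varphi(\gamma(x))$ for all small $x$. No non-zero element of $F$ vanishes along a general arc, since an arc can be made to pass through $\dim F$ nearby general points. Thus $B=F^*$.
\end{proof}

Part (i) of the next lemma is essentially known (see \cite{GH} and \cite[\S10]{La}). We include a proof.

\begin{lem}\label{regular}
The system $F$ of a $d$-dimensional variety $Z$ is tangentially regular in each of the following cases.

{\rm (i)} $Z$ is smooth and $\dim\sigma_2(Z)=2d+1$.

{\rm (ii)} $Z$ is the Segre product of three varieties.
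\end{lem}

\begin{proof}
Put $z=\gamma(0)$ and $u=\gamma'(0)$. Then $T^1=T_z+\{\pa_u\pa_\omega\varphi:\omega\in\CC^d\}$.

(i) $T^1$ is the tangent space, at a general point, to the cone over the union of the tangent spaces of $Z$. So $\dim T^1=2d+1$ by Theorem \ref{FH}, and we must show that $c_3\notin T^1$.

Suppose $c_3\in T^1$ for general $\gamma$. We have $c_3\equiv\pa_u^3\varphi+3\pa_u\pa_{\gamma''(0)}\varphi$ modulo $T_z$. So there is a unique vector $\omega=\omega(z,u)$, holomorphic near a general $(z,u)$, with
$$\pa_u^3\varphi+3\pa_u\pa_\omega\varphi\in T_z .$$
Differentiating with respect to $u_l$ gives $\pa_u^2\pa_l\varphi+\pa_\omega\pa_l\varphi\in T^1$. Along a solution of the differential equation $\gamma''=\omega(\gamma,\gamma')$ this says that $(\pa_l\varphi\circ\gamma)''\in T^1$. Hence $T^1$ is constant along each solution.

For fixed small $x\neq0$, the pairs $(\gamma(0),\gamma(x))$ on these solutions fill an open subset of $U\times U$. So two general spaces $T_z$, $T_{z'}$ span at most $2d+1$ dimensions. This contradicts Terracini's Lemma.

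(ii) Choose local coordinates on each factor, centred at $z$, so that its system contains $1$ and all linear functions. Take $\gamma(x)=xu$ with $u=(u_1,u_2,u_3)$ and all $u_i\ne0$. Suppose $\alpha c_3+\pa_u\pa_\omega\varphi\in T_z$.

Evaluating on products of three linear functions, one from each factor, gives $\alpha=0$. Evaluating on products of two gives $u_i\otimes\omega_j+\omega_i\otimes u_j=0$ for $i<j$. So $\omega_i=\lambda_iu_i$ with $\lambda_i+\lambda_j=0$ for all $i<j$, and $\omega=0$. Thus $\dim B^1_4=2d+2$.
\end{proof}

Next comes the form of the differential Horace lemma which we need. Functions are written $f(z,y)$, with $z$ near $0$ in $\CC^d$.

\begin{lem}\label{horace}
Let $V$ be a system, and let $y_1,\dots,y_l$ be such that every $f\in V$ with $f(0,y_1)=\dots=f(0,y_l)=0$ has $f(0,\cdot)=0$. Let $u_1,\dots,u_l\in\CC^d$. Suppose that $f_\eps\in V$ is singular at the points $(\eps u_i,y_i)$ and that $f_\eps\to f$ as $\eps\to0$. Then $f(0,\cdot)=0$ and, for every $i$,
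$$\pa_zf(0,y_i)=0,\qquad \pa_y\pa_{u_i}f(0,y_i)=0 .$$
\end{lem}

\begin{proof}
Write $f_\eps(xu_i,y)=f_\eps(0,y)+x\,g_{\eps,i}(x,y)$. The vanishing of $f_\eps$ and $\pa_{u_i}f_\eps$ at $(\eps u_i,y_i)$ gives
$$f_\eps(0,y_i)=-\eps\, g_{\eps,i}(\eps,y_i)=\eps^2\,\pa_xg_{\eps,i}(\eps,y_i)=O(\eps^2).$$
By hypothesis these values determine $f_\eps(0,\cdot)$ linearly, so $f_\eps(0,\cdot)=O(\eps^2)$. The vanishing of $\pa_yf_\eps$ now gives $\pa_yg_{\eps,i}(\eps,y_i)=O(\eps)$. Let $\eps\to0$ in these estimates and in $\pa_zf_\eps(\eps u_i,y_i)=0$.
\end{proof}

For the rest of this section $G$ is an $\eta$-good system of dimension $w$ in variables $y\in\CC^m$, and we assume
\begin{equation}\label{H}
m\ge2,\qquad w\ge20(m+1)K,\qquad\hbox{where } K=m+1+\eta .
\end{equation}
We put $\rho=w/(m+1)\ge20K$. A subspace of $G$ is {\it large} if it is $\eta$-good and has codimension at most $4m^2$.

\begin{lem}\label{pencil}
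Let $G_0,G_1\subset G$ be $\eta$-good, of dimensions $w_0,w_1\ge w/2+\eta$. If
$$s(m+2)\le w_0+w_1-2\eta-m,$$
then $s$ general double points impose independent conditions on $G_0\oplus xG_1$.
\end{lem}

\begin{proof}
Since $s\le w/2$, the two integers $\lfloor(w_i-\eta-s)/m\rfloor$ are non-negative. By hypothesis their sum is greater than $s-1$. So we can write $s=s_0+s_1$ with $s_i\ge0$ and $s+ms_i\le w_i-\eta$.

A double point at $(x,y)$ imposes $g_0(y)=g_1(y)=0$ and $\pa_yg_0(y)+x\,\pa_yg_1(y)=0$ on $g_0+xg_1$. Put $x=0$ for $s_0$ of the points and let $x\to\infty$ for the others. In the limit $G_i$ receives $s_i$ double points and $s-s_i$ simple points. These are independent by (G1).
\end{proof}

\begin{lem}[Curve Lemma]\label{curve}
If $L\ge3$ and $G_0,\dots,G_{L-1}$ are large, then $V=\bigoplus_{j<L}x^jG_j$ is non-defective.
\end{lem}

\begin{proof}
Put $w_j=\dim G_j$. A {\it flat point} will mean a double point of the hyperplane $x=0$; it has length $m+1$. We prove the following by induction on $L\ge2$.

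\smallskip
{\it Let $0\le p\le\rho$ and $0\le l<K$, with $p\ge2K$ if $L=2$. Take $p$ general simple points on $x=0$, $l$ general flat points and $s$ general double points. If the total length differs from $\dim V$ by at most $m+1$, then these impose conditions of maximal rank on $V$.}
\smallskip

The lemma is the case $p=l=0$. By Lemma \ref{num1}(iii), the hypothesis on the length forces $s\ge\rho+K$.

Let $L=2$. The flat points replace $G_0$ by an $\eta$-good subspace of dimension $w_0'=w_0-l(m+1)$, and $w_0'\ge w/2+\eta$ by Lemma \ref{num1}(i). Since $p\ge2K$,
$$s(m+2)\le w_0'+w_1-p+m+1\le w_0'+w_1-2\eta-m .$$
So the flat points and double points are independent by Lemma \ref{pencil}. If $xg$ satisfies their conditions, then $g\in G_1$ is singular at $s\ge\rho+K$ general points, and $g=0$ by (G3). Thus the subspace which they cut out restricts injectively to $x=0$. General simple points of $x=0$ therefore impose conditions of maximal rank on it.

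Let $L\ge3$. Write
$$w_0-p=(m+1)a+l',\qquad \eta\le l'<K,$$
and put $p'=a-l$. By Lemma \ref{num1}(ii), $2K\le p'\le\rho$. Put $s'=s-p'-l'$. Then
$$p+l(m+1)+s(m+2)=w_0+\bigl(p'+l'(m+1)+s'(m+2)\bigr),$$
so $s'>0$ by Lemma \ref{num1}(iii).

Place $p'$ of the double points at general points of $x=0$, and $l'$ others at $(\eps,y_i)$ with $y_i$ general. By (G1), $a$ general double points and $p+l'$ general simple points cut out $0$ in $G_0$. So Lemma \ref{horace} applies to the subspace of $V$ cut out by the points which do not depend on $\eps$.

Every limit as $\eps\to0$ therefore has the form $xg$ with $g\in\bigoplus_{j\ge1}x^{j-1}G_j$. The function $g$ satisfies the conditions of $p'$ general simple points on $x=0$, of $l'$ general flat points and of $s'$ general double points. The dimension and the total length have both dropped by $w_0$, and we conclude by (S1) and induction.
\end{proof}

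From now on $F$ is a system in $d\le m$ variables, and $n=m+d$. The next two lemmata cut pieces off $F$.

\begin{lem}\label{cone}
Let $\gamma$ be an arc with $\gamma'(0)\neq0$, and let $F'\subset F$ be the annihilator of $B^0_{m+2}(\gamma)$. Then $h(F\otimes G,s+w)\le h(F'\otimes G,s)$ for all $s$.
\end{lem}

\begin{proof}
Use adapted coordinates and take $w$ general points $(x_i,y_i)$. Let $f_\eps\in F\otimes G$ be singular at the points $(\eps x_i,0,y_i)$, and let $f_\eps\to f$. By (S1) it suffices to show that $f\in F'\otimes G$.

The coefficient of $\nu_l$ in $f$ is an element of $G$ vanishing at $w$ general points, so it is zero.

Write $f_\eps(x,0,y)=\sum_jx^jg_{\eps,j}(y)$ and put $q_\eps=\sum_{j<m+2}\eps^jx^jg_{\eps,j}$. The values and first derivatives of $q_\eps$ at the $(x_i,y_i)$ are $O(\eps^{m+2})$. By Lemma \ref{curve} these data determine an element of $\bigoplus_{j<m+2}x^jG$. So $q_\eps=O(\eps^{m+2})$, and $g_{\eps,j}\to0$ for $j<m+2$.
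\end{proof}

\begin{lem}\label{point}
Let $F$ be tangentially regular and $2d>m$. Let $F'$ be the annihilator of $T_{z_0}$ for a general point $z_0$. There are integers $s_1$ and $0\le p\le2m^2$ with
$$s_1(n+1)=(d+1)w+p,$$
and non-zero $\xi_1,\dots,\xi_p\in F'^*$, with the following property. For general $y_1,\dots,y_p$ the system
$$V'=\{f\in F'\otimes G:\ \xi_i(f(\cdot,y_i))=0\ \hbox{ for }1\le i\le p\}$$
satisfies $h(F\otimes G,s+s_1)\le h(V',s)$ for all $s$.
\end{lem}

\begin{proof}
Take $z_0=0$ and a general basis $u_1,\dots,u_d$ of $\CC^d$. Since $c_2\notin T^0$ for a general arc, each $\pa_{u_j}^2\varphi(0)$ is non-zero on $F'$.

Write $w=(n+1)t+b$ with $0\le b\le n$, and put $p=mb$ and $s_1=(d+1)t+b$. These satisfy the stated relations. By \eqref{H} we have $t\ge10K$. So $dt\ge5(m+1)K$, and $dt-p\ge\eta$.

Take $s_1$ general values of $y$. For $t+b$ of them place a double point at $(0,y)$. Assign each direction $u_j$ to $t$ of the remaining $dt$ values. A value $y$ with direction $u$ will carry a double point at $(\eps u,y)$.

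First let $\eps\to0$ for $dt-p$ of these moving points. Since
$$(t+b)(m+1)+(dt-p)=w,$$
(G1) shows that Lemma \ref{horace} applies. Every limit $f$ has $f(0,\cdot)=0$, and satisfies
\begin{equation}\label{lim}
\pa_zf(0,y)=0,\qquad\pa_y\pa_uf(0,y)=0
\end{equation}
for each of these points.

Now, among functions with $f(0,\cdot)=0$, let $\eps\to0$ for the other $p$ points. Dividing $\pa_yf(\eps u,y)=0$ by $\eps$, we again obtain \eqref{lim}. Moreover $x\mapsto f(xu,y)$ has a zero at $0$ and a double zero at $\eps$. So in the limit $\pa_u^2f(0,y)=0$. These are the $p$ conditions which define $V'$.

Finally, $\pa_{u_j}f(0,\cdot)\in G$ vanishes at all $s_1$ values of $y$ and is singular at $t$ of them. As $s_1+mt=w$ and $s_1-t\ge\eta$, it is zero by (G1). So $f\in V'$, and (S1) gives the result.
\end{proof}

The last lemma treats what remains of $F$.

\begin{lem}[Scroll Lemma]\label{scroll}
Let $2\le d\le m$, $L\ge4$ and $L+2d-2\le\frac74(n+1)$. Let $\mu$ run through the monomials
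$$1,x,\dots,x^{L-1},\qquad \nu_l,\ x\nu_l\quad(1\le l\le d-1).$$
Let the subspaces $G_\mu\subset G$ be cut out by general simple points, at most $2m^2$ in all. Then $V=\bigoplus_\mu\mu\, G_\mu$ is non-defective.
\end{lem}

\begin{proof}
Write the elements of $V$ as $f_0(x,y)+\sum_{l\ge1}\nu_lf_l(x,y)$, with $f_l\in V_l$. For $l\ge1$ the function $f_l$ has degree at most $1$ in $x$. A double point at $(x,\nu,y)$ imposes, at $(x,y)$,
$$f_0=\dots=f_{d-1}=0,\qquad \pa_xf_0+\sum\nu_l\,\pa_xf_l=0,\qquad\pa_yf_0+\sum\nu_l\,\pa_yf_l=0 .$$

Let $s$ be critical. For $l\ge1$ write
\begin{equation}\label{rows}
\dim V_l=s+(m+1)t_l-e_l,\qquad0\le e_l\le m,
\end{equation}
and put $t_0=s-\sum_{l\ge1}t_l$. By Lemma \ref{num2}, $t_l\ge e_l$ for $l\ge1$, and $t_0\ge d+2K$. We specialize the points as follows.

\begin{itemize}
\item We give $t_0$ points {\it type $0$}, putting $\nu=0$. For $l\ge1$ we give $t_l$ points {\it type $l$}, putting $\nu_j=0$ for $j\ne l$ and letting $\nu_l\to\infty$.
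\item For each $l\ge1$ we form $\lfloor e_l/2\rfloor$ {\it pure pairs} of points of type $l$. If $e_l$ is odd we also form one {\it mixed pair}, of a point of type $l$ and a point of type $0$. The pairs are disjoint, and the two points of a pair have the same $y$ throughout.
\item The coordinates $x$ and $y$ are otherwise general.
\end{itemize}

There are at most $(d-1)(m+1)/2\le m^2/2$ pairs, and at least $2K$ unpaired points of type $0$.

In the limit, an unpaired point of type $l\ge0$ gives a double point for $V_l$ and a simple point for each other $V_j$.

Consider a pair with coordinates $(x_1,y)$ and $(x_2,y)$. For every $j\ge1$ the function $f_j(\cdot,y)$ has two zeros, so it vanishes identically. This holds before we pass to the limit. Hence the conditions on $\pa_x$ say that $f_0(\cdot,y)$ has double zeros at $x_1$ and $x_2$, whatever the types of the points. In addition, a member of type $l$ gives $\pa_yf_l(x_i,y)=0$ in the limit.

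Each limit condition thus involves a single summand $V_l$. Maximal rank is an open condition on the $x$'s and $y$'s, so we may examine the summands separately.

\smallskip
{\it The summand $V_l$, $l\ge1$.} A pure pair of type $l$ makes both coefficients of $f_l$ singular at $y$. This has length $2(m+1)$, two less than for two unpaired points of type $l$. A mixed pair containing a point of type $l$ gives just one double point, so the length is one less than for the unpaired points. Every other pair makes both coefficients vanish at $y$, with no change in length. By \eqref{rows} the total length is exactly $\dim V_l$.

Impose first the conditions which act on the two coefficients separately. By (G1) and (G2) they are independent and leave large coefficient spaces, since the codimension in $G$ is at most $2m^2+m^2/2+m^2/2$. There remain general double points and at least $2K$ general simple points. The double points are independent by Lemma \ref{pencil}, and the simple points then give $f_l=0$.

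\smallskip
{\it The summand $V_0$.} A pure pair gives length $4$, and a mixed pair gives length $m+4$. These exceed the lengths for unpaired points by two and by one respectively. So the total length is $s(n+1)-\sum_{l\ge1}\dim V_l$.

Let $x_1,x_2\to0$ in every pair. Then the coefficients of $1,x,x^2,x^3$ in $f_0$ vanish at $y$, and for a mixed pair the coefficient of $1$ is singular at $y$. These conditions are independent and leave large coefficient spaces, since the codimension in $G$ is at most $2m^2+m^2/2+(d-1)m$. There remain general double and simple points, which impose conditions of maximal rank by Lemma \ref{curve}.

\smallskip
Hence $h(V,s)\le\max\{0,\dim V-s(n+1)\}$, and we are done.
\end{proof}

\section{The main theorem}

\begin{thm}\label{main}
Let $Y_i\subset\PP^{N_i}$, $1\le i\le k$, be smooth, non-degenerate, non-defective varieties with
$$N_i+1\ge20(\dim Y_i+1)^2 .$$
Then the Segre product $Y_1\times\cdots\times Y_k$ is non-defective.
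\end{thm}

We deduce this from a more precise statement about linear systems.

\begin{thm}\label{main2}
Let $G$ be an $\eta$-good system satisfying \eqref{H}. Let $F$, of dimension $v$, be the system of a variety of dimension $d\le m$, and put $n=m+d$. Then $F\otimes G$ is non-defective in each of the following cases.

{\rm (i)} $d=1$ and $v\ge3$.

{\rm (ii)} $F$ is tangentially regular, $4\le 2d\le m$ and $v\le n+2d+2$.

{\rm (iii)} $F$ is tangentially regular, $d\ge2$, and $\lfloor v/(n+1)\rfloor+2d+3$ general double points impose independent conditions on $F$.
\end{thm}

\begin{proof}
(i) By Lemma \ref{arc}, $F$ has a basis of the form $x^j+O(x^v)$, $0\le j<v$, in a suitable local coordinate. Rescaling $x$, we see that $F$ degenerates to $\langle1,x,\dots,x^{v-1}\rangle$. Now apply Lemma \ref{curve}.

\smallskip
(ii) and (iii). Since $v\ge2d+2$ we can write
$$v=q(n+1)+v_0,\qquad q\ge0,\qquad2d+2\le v_0\le n+2d+2 .$$
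Put $\delta=1$ if $2d>m$ and $v_0\ge3d+3$, and $\delta=0$ otherwise. Put $v'=v_0-\delta(d+1)$. If $2d\le m$ then $v'\le n+2d+2$, and if $2d>m$ then $v'\le n+d+2$. In either case
\begin{equation}\label{range}
2d+2\le v'\le\tfrac74(n+1).
\end{equation}

Take general arcs $\gamma,\gamma_1,\dots,\gamma_q$ and, if $\delta=1$, a general point $z_0$. We claim that the spaces
$$B^0_{m+2}(\gamma_1),\ \dots,\ B^0_{m+2}(\gamma_q),\quad T_{z_0}\ (\hbox{if }\delta=1),\quad B^1_4(\gamma)$$
have dimensions $n+1,\dots,n+1,\ d+1,\ 2d+2$, and that their sum is direct.

In case (ii) we have $q=\delta=0$ and there is nothing to prove. In case (iii), Lemma \ref{avoid} with $\Sigma=B^1_4(\gamma)$ shows that the sum is direct when each $B^0_{m+2}(\gamma_j)$ is replaced by $B^0_2(\gamma_j)=T_{\gamma_j(0)}$. We enlarge these spaces one at a time, applying Lemma \ref{arc} to the annihilator of all the others. Each new $c_L$ raises the dimension by one, because the sum of the claimed dimensions is at most $v$. This proves the claim.

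Let $s$ be critical for $F\otimes G$. Apply Lemma \ref{cone} to $\gamma_1,\dots,\gamma_q$ in turn, and then, if $\delta=1$, apply Lemma \ref{point}. By the claim the subsystems of $F$ which occur are tangentially regular, and the last one, $F'$, has dimension $v'$. We obtain
$$h(F\otimes G,s)\le h(V',s'),\qquad \dim V'-s'(n+1)=vw-s(n+1).$$
Here $V'\subset F'\otimes G$ is defined by at most $2m^2$ conditions $\xi_i(f(\cdot,y_i))=0$, with $\xi_i\ne0$ and $y_i$ general. The displayed equality shows that $s'>0$, so enough points were available. It remains to prove that $V'$ is non-defective.

Put $L=v'-2d+2\ge4$. By Lemma \ref{arc}, $B^1_L=F'^*$ for a general arc. So, in adapted coordinates, $F'$ has a basis
$$f_\mu=\mu+\bigl(\hbox{terms divisible by } x^L,\ x^2\nu_l\ \hbox{or}\ \nu_j\nu_l\bigr),$$
indexed by the monomials $\mu$ of Lemma \ref{scroll}.

Give $x$ weight $1$, and give the $\nu_l$ distinct weights in the open interval $(L-2,L-1)$. The $\mu$ then have distinct weights less than $L$, and every other monomial has weight at least $L$. Multiply each variable by $\eps^{\rm weight}$, with $\eps>0$. Then $\eps^{-{\rm wt}(\mu)}f_\mu\to\mu$ as $\eps\to0$.

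On an element $\sum_\mu\eps^{-{\rm wt}(\mu)}f_\mu g_\mu$, the $i$-th condition defining $V'$ reads
$$\sum_\mu\eps^{-{\rm wt}(\mu)}\,\xi_i(f_\mu)\,g_\mu(y_i)=0 .$$
It tends to $g_\mu(y_i)=0$, where $\mu$ is the monomial of largest weight with $\xi_i(f_\mu)\ne0$. These limit conditions are independent. So, by \eqref{range}, $V'$ degenerates to a system as in Lemma \ref{scroll}, and (S2) completes the proof.
\end{proof}

\begin{cor}\label{two}
Let $Y\subset\PP^{w-1}$ and $Z\subset\PP^{v-1}$ have dimensions $m\ge d$, with $Z$ smooth. Suppose that the system of $Y$ is $\eta$-good, that the system of $Z$ is $(d+1)^2$-good, and that
$$w\ge20(m+1)(m+1+\eta),\qquad v\ge9(d+1)^2 .$$
Then $Z\times Y$ is non-defective.
\end{cor}

\begin{proof}
If $m=1$, both systems degenerate to spaces of polynomials, as in case (i) above. We obtain $\PP^1\times\PP^1$ embedded with both degrees at least $3$, which is non-defective \cite{CGG1}. If $m\ge2$ and $d=1$, use Theorem \ref{main2}(i).

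Let $d\ge2$. Then $m/(n+1)\ge2/5$, so
$$\frac v{d+1}-\frac v{n+1}=\frac v{d+1}\cdot\frac m{n+1}\ge\frac{18}5(d+1)\ge3d+4 .$$
Hence $\lfloor v/(n+1)\rfloor+2d+3\le v/(d+1)-(d+1)$, and this many general double points of $Z$ are independent. In particular $\dim\sigma_2(Z)=2d+1$. Now apply Lemma \ref{regular}(i) and Theorem \ref{main2}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $k=2$ this is Corollary \ref{two} with $\eta=0$. The product is smooth, and $vw\ge400(m+1)^2(d+1)^2\ge20(n+1)^2$. So it satisfies the hypotheses again, and we conclude by induction on $k$.
\end{proof}

The quadratic bound cannot be weakened.

\begin{ex}\label{sharp}
Let $b,e\ge2$ and $M=be$. Let $Y$ be the rational normal curve in $\PP^{b-1}$. Let $Z$ be the Segre product of $\PP^{M-1}$ and the rational normal curve in $\PP^{e-1}$. Then $Z$ is smooth of dimension $M$, and its system has dimension $M^2/b$.

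Both $Y$ and $Z$ are non-defective. For $Z$, distribute $s$ points as evenly as possible over the coordinate points of $\PP^{M-1}$, with $s_j$ over the $j$-th. This imposes $s+s_j$ Hermite interpolation conditions on the $j$-th of $M$ polynomials in one variable. The numbers $s+s_j$ differ by at most $1$, so the total rank is maximal.

The product $Z\times Y$ has dimension $M+1$ and consists of $M\times M$ matrices of rank one. Since $(M-1)(M+2)\ge M^2$, the variety $\sigma_{M-1}(Z\times Y)$ is expected to fill the space. But it consists of singular matrices, so $Z\times Y$ is defective.

Fixing $b$ large and letting $e\to\infty$, we see that no function which is $o(m^2)$ can replace $20(m+1)^2$ in Theorem \ref{main}. Taking $b=2$ rules out every constant less than $1/2$.
\end{ex}

We now drop all hypotheses on the factors, which may be singular or defective.

\begin{thm}\label{powers}
Let $X_1,\dots,X_k\subset\PP^r$ be irreducible varieties of positive dimension. If $k\ge(r+1)^3+300(r+1)$, then their Segre product is non-defective in its span.
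\end{thm}

\begin{proof}
Put $R=r+1$ and order the factors by decreasing dimension. Let $G_j$, of dimension $w_j$, be the system of $X_1\times\dots\times X_j$, and let $m_j$ be the dimension of this product. Put
$$k_1=k-150R,\qquad M=m_{k_1}+R+1,\qquad a_j=\lceil w_j/M\rceil .$$
Then $k_1\ge R^3+150R\ge24R^2$ and $m_k\le2m_{k_1}$.

\smallskip
{\it Step 1: for $j\le k_1$, $a_j$ general double points are independent on $G_j$.} This is clear when $a_j=1$, in particular for $j=1$. Suppose that it holds for $j$ and that $a_{j+1}>1$. Then $a_j(m_j+R)\le w_j$ by Lemma \ref{num3}.

Let $F$, of dimension $v\le R$, be the system of $X_{j+1}$. Take general points $z_1,\dots,z_v$, so that the $\varphi(z_i)$ form a basis of $F^*$. Over each $z_i$ place $a_j$ double points $P$, with general coordinates $y_P$. A linear relation among their conditions has the form
$$\sum_P\bigl(\varphi(z_P)\otimes\tau_P+\theta_P\otimes{\rm ev}_{y_P}\bigr)=0,$$
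where $\tau_P$ is a first derivative at $y_P$ and $\theta_P\in T_{z_P}$.

The coefficient of $\varphi(z_i)$ is a relation among the conditions of $a_j$ general double points and $a_j(v-1)$ general simple points on $G_j$. These have length $a_j(m_j+v)\le w_j$, so they are independent. Hence all $\tau_P$ and $\theta_P$ vanish. Since $va_j\ge a_{j+1}$, Step 1 follows.

Thus $G_{k_1}$ is $\eta$-good for some $\eta$ with $\eta/w_{k_1}\le R/M\le1/48$.

\smallskip
{\it Step 2: adding three factors lowers $\eta/w$.} Let $k_1\le j\le k-3$, and write $G,w,m$ for $G_j,w_j,m_j$. Suppose that $G$ is $\eta$-good with $\eta\le w/48$.

Since $j\ge300$, $w\ge2^j$ and $m+1\le j^2$, we have $w\ge600(m+1)^2$. Put $\eta_0=\lfloor w/(24(m+1))\rfloor$. Then
$$\frac{\eta_0}w\ge\frac1{25(m+1)}\ge\frac1{50M},\qquad 20(m+1)(m+1+\eta_0)\le\frac w{30}+\frac{5w}6\le w-\eta .$$
Let $G'\subset G$ be cut out by $b=\max\{0,\eta-\eta_0\}$ general simple points. By (G1) it is $\eta_0$-good, and it satisfies \eqref{H}.

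Let $F$, of dimension $v$, be the system of $X_{j+1}\times X_{j+2}\times X_{j+3}$, a variety of dimension $d$. It is tangentially regular by Lemma \ref{regular}(ii). Also $2d\le6R\le m$ and $v\le R^3\le m$. So $F\otimes G'$ is non-defective by Theorem \ref{main2}(ii).

As $F\otimes G'$ has codimension $vb$ in $G_{j+3}$, the system $G_{j+3}$ is $vb$-good, and
$$\frac{vb}{w_{j+3}}=\frac bw\le\max\Bigl\{0,\ \frac\eta w-\frac1{50M}\Bigr\}.$$
If $b=0$, then $G_{j+3}$ is itself non-defective.

\smallskip
We apply Step 2 exactly $50R$ times, starting from $j=k_1$. Before the last application $\eta/w\le1/(50M)$, so that $b=0$. Hence $G_k$ is non-defective.
\end{proof}

The number of factors must grow with $r$. Indeed, multiply the cone with system $\langle1,x,\dots,x^{r-1},\nu\rangle$ by $(\PP^1)^{k-1}$. The conditions $\pa_\nu f=0$ at $2^{k-1}+1$ points are dependent, so this product is defective when $r+1\ge2(k+2)$.

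We close with two consequences. The first follows at once from Theorem \ref{BC} and Corollary \ref{two}, and does not assume that the factors are non-defective.

\begin{cor}
Let $Y\subset\PP^{w-1}$ and $Z\subset\PP^{v-1}$ be closed orbits in projectivized irreducible representations of semisimple groups, of dimensions $m\ge d$. If $w\ge20(m+1)^2(m+2)$ and $v\ge9(d+1)^2$, then $Z\times Y$ is non-defective.
\end{cor}

\begin{cor}
Let $X\subset\PP^N$, of dimension $n$, be a product as in Theorem \ref{main}. If $(s+1)(n+1)\le N+1$, then a general point of $\sigma_s(X)$ lies in the span of a unique set of $s$ points of $X$.
\end{cor}

\begin{proof}
Massarenti and Mella \cite[Theorem 1.5]{MM} prove this conclusion whenever $(s+1)(n+1)\le N+1$, the variety $\sigma_{s+1}(X)$ has the expected dimension, and the Gauss map of $X$ is generically finite. The last condition holds because $X$ is smooth and not linear \cite{Z}.
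\end{proof}

\section{Appendix}

\begin{lem}\label{num1}
Assume \eqref{H}. Let $w-4m^2\le w_0,w_1\le w$, $0\le p\le\rho$ and $0\le l<K$.

{\rm (i)} $w_0-\eta\ge4w/5$ and $w_0-l(m+1)\ge w/2+\eta$.

{\rm (ii)} If $w_0-p=(m+1)a+l'$ with $\eta\le l'<K$, then $2K\le a-l\le\rho$.

{\rm (iii)} If an integer $s$ satisfies $p+l(m+1)+s(m+2)\ge w_0+w_1-m-1$, then $s\ge\rho+K$.
\end{lem}

\begin{proof}
(i) We have $4m^2+\eta\le4(m+1)K\le w/5$ and $l(m+1)\le w/20$.

(ii) The upper bound is clear. Since $p\le w/3$ and $l'\le\eta+m$, part (i) gives $(m+1)a\ge7w/15-m$. So $a\ge7\rho/15-1\ge9K-1$, and $a-l\ge8K$.

(iii) The hypothesis gives $(m+2)s\ge2w-8m^2-\rho-(m+1)K$. As $w=(m+1)\rho$, the right side is at least $(m+2)(\rho+K)$ provided that
$$(m-1)\rho\ge8m^2+(2m+3)K .$$
For $m\ge2$ we have $m^2\le\frac43(m-1)K$ and $2m+3\le7(m-1)$. So $8m^2+(2m+3)K\le18(m-1)K$, while $\rho\ge20K$.
\end{proof}

\begin{lem}\label{num2}
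With the notation of the proof of Lemma \ref{scroll}, $t_l\ge m$ for $l\ge1$, and $t_0\ge40K$.
\end{lem}

\begin{proof}
Since $s$ is critical and $\dim V\le\frac74(n+1)w$, we have $s\le7w/4+1$. Also $w/4\ge5(m+1)^2$. For $l\ge1$, \eqref{rows} gives
$$(m+1)t_l\ge2w-2m^2-s\ge w/4-2m^2-1\ge m(m+1).$$
Summing \eqref{rows} over $l\ge1$, we find
$$s+(m+1)t_0+\sum_{l\ge1}e_l=s(n+1)-\sum_{l\ge1}\dim V_l\ge\dim V_0-n\ge4w-2m^2-2m .$$
Since $\sum e_l\le m^2$, it follows that $(m+1)t_0\ge9w/4-3m^2-2m-1\ge2w$. So $t_0\ge2\rho\ge40K$.
\end{proof}

\begin{lem}\label{num3}
With the notation of the proof of Theorem \ref{powers}, let $j<k_1$ and $w_{j+1}>M$. Then $a_j(m_j+R)\le w_j$.
\end{lem}

\begin{proof}
We have $M>24R^2$, so $w_j>M/R>24R$ and $j\ge2$.

For $j\ge2$ we have $m_j\le w_j/2$. Indeed, let $v_i\ge2$ be the dimension of the system of $X_i$. Then $m_2\le v_1+v_2-2\le v_1v_2/2$, and $w_j/2+v_{j+1}-1\le w_jv_{j+1}/2$.

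If $m_j+R\le M/3$, then
$$a_j(m_j+R)\le\frac{w_j}3+m_j+R\le w_j\Bigl(\frac13+\frac12+\frac1{24}\Bigr)<w_j .$$

Otherwise $8R^2<M/3<m_j+R\le(j+1)R$. So $j\ge16$ and $M<3(j+1)^2/8$, which gives $M^2\le2^j\le w_j$. Since $m_j+R\le M-1$,
$$a_j(m_j+R)\le\Bigl(\frac{w_j}M+1\Bigr)(M-1)\le w_j .\qedhere$$
\end{proof}

\end{document}
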